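\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[The normal law for matchings]
{A sharp form of the normal law for matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\sigma^2$ be the mean and variance of the size of a uniformly
random matching of a simple graph, and let $\nu$ be the size of a largest
matching.  Kahn proved that the size is asymptotically normal exactly when
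$\nu-\mu\to\infty$, and asked whether $\nu-\mu=O(\sigma^6)$ for large $\sigma$.
We show that $\nu-\mu\leq(4/27+o(1))\sigma^6$, and that the constant $4/27$ is
best possible.  This gives the optimal rate of convergence in Kahn's theorem.
We also show that the least variance among $n$-vertex graphs with a perfect
matching is asymptotic to $(64n/27)^{1/4}$, and we characterize the sequences
of graphs with $\nu-\mu$ convergent for which the shortfall from $\nu$ has a
Poisson limit.  The proofs rest on the nonvanishing of the multivariate
matching polynomial on a product of half-planes.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be drawn uniformly from the set of all matchings of a finite simple
graph $G=(V,E)$, and let $\xi=|M|$.  Write $\mu=\mu(G)$ and
$\sigma^2=\sigma^2(G)$ for the mean and variance of $\xi$, and $\nu=\nu(G)$ for
its largest value.  Heilmann and Lieb \cite{HL} proved that the generating
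function of the matchings factors as
\begin{equation}\label{factor}
P(G;z)=\sum_M z^{|M|}=\prod_{i=1}^{\nu}(1+\theta_i z),
\qquad \theta_1\geq\cdots\geq\theta_\nu>0.
\end{equation}
Thus $\nu-\xi$ is distributed as a sum of independent Bernoulli variables with
means $q_i=1/(1+\theta_i)$, and
\begin{equation}\label{bernoulli}
\sigma^2=\sum_i q_i(1-q_i)\ \leq\ \sum_i q_i=\nu-\mu.
\end{equation}
By an argument going back to Harper \cite{Ha}, $\xi$ is asymptotically normal
along a sequence of graphs if and only if $\sigma\to\infty$.  Godsil \cite{Go1}
verified this condition under hypotheses on the degrees, and Kahn and Kim
\cite{KK} found the asymptotic variance for regular graphs of large degree.
Kahn \cite{Ka} then settled the general case:  $\sigma\to\infty$ if and only if
$\nu-\mu\to\infty$.  The hard half of this is a converse to \eqref{bernoulli},
and it does not follow from the factorization \eqref{factor} alone (see
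Example \ref{multi}).

This paper takes up two problems left open in \cite{Ka}.  The first is to find
the true quantitative form of the converse.  Kahn asked whether
$\nu-\mu=O(\sigma^6)$ for large $\sigma$.  We prove that
$$
\nu-\mu\leq 44\,\sigma^2(1+\sigma^2)^2
\qquad\text{and}\qquad
\nu-\mu\leq \tfrac{4}{27}\,\sigma^6+O(\sigma^{17/3}),
$$
the first for every graph and the second as $\sigma\to\infty$, and we show that
$4/27$ cannot be lowered.  The same argument determines asymptotically the
smallest variance of a graph of given order with a perfect matching.  The second
problem concerns sequences with bounded variance.  For these Kahn gave a
sufficient condition for a Poisson limit, which he expected to be necessary.
We obtain a combinatorial condition, formulated independently of his, that is
both necessary and sufficient.

The notation is set up below.  Section 2 derives bounds on the effect of deleting
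a vertex from the multivariate Heilmann-Lieb Theorem.  Section 3 contains the main
inequalities, and Section 4 gives the examples showing that they are sharp.
Poisson limits are treated in Section 5.\\

For $v\in V$ let $I_v$ indicate that $M$ leaves $v$ uncovered, and for $e\in E$
let $J_e$ indicate that $e\in M$.  Three numbers are attached to each vertex:
$$
p_v(G)=\Pr(I_v=1),\qquad f_v(G)=\mu(G)-\mu(G-v),\qquad r_v(G)=p_v(G)f_v(G).
$$
The argument is omitted when it is $G$ itself.  If $v$ is not a vertex of $H$ then
$p_v(H)=r_v(H)=0$ by convention.  We write $u\sim v$ for adjacency.

Conditioned on $I_v=1$, the matching $M$ is uniform on $G-v$.  Conditioned on
$J_e=1$, where $e=uv$, the rest of $M$ is uniform on $G-u-v$.  Comparing numbers
of matchings and conditional means, we get $\Cov(\xi,I_v)=-r_v$ and
\begin{equation}\label{edge}
\begin{gathered}
x_e:=\Pr(J_e=1)=p_u\,p_v(G-u),\\
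\Cov(\xi,J_e)=x_e\bigl(1-f_u-f_v(G-u)\bigr).
\end{gathered}
\end{equation}
Since $\sum_v I_v=|V|-2\xi$, we also have
\begin{equation}\label{sumrule}
\sum_{v\in V} r_v=2\sigma^2.
\end{equation}

The plan is to divide the vertices according to the size of $p_v$.  The key
inequality, Lemma \ref{local}(b), says that $f_v$ is close to one whenever $p_v$
is much smaller than $1/(1+\sigma^2)$.  By \eqref{sumrule}, only $O(\sigma^2)$
such vertices are uncovered on average.  An edge joining two of the other vertices
has probability of order at least $(1+\sigma^2)^{-2}$, and a large set of disjoint
edges of this kind forces a large variance.

\section{Complex vertex weights.}

Given complex numbers $\y=\{y_v:\ v\in V\}$, let
$$
Z(G;\y)=\sum_M\ \prod_{v\ \text{not covered by}\ M} y_v ,
$$
the sum being over all matchings of $G$.  Sorting the matchings by what happens
at a vertex $v$ gives
\begin{equation}\label{rec}
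Z(G;\y)=y_v\,Z(G-v;\y)+\sum_{u\sim v}Z(G-v-u;\y).
\end{equation}

\begin{PROP}[Heilmann-Lieb \cite{HL}]\label{HLprop}
If $\re y_u>0$ for all $u\in V$, then $Z(G;\y)\neq0$, and the ratio
$Z(G;\y)/Z(G-v;\y)$ has positive real part for every $v\in V$.
\end{PROP}
\begin{proof}
Use induction on $|V|$, and divide \eqref{rec} by $Z(G-v;\y)$.  The right side
becomes $y_v$ plus a sum of reciprocals of numbers with positive real part.
\end{proof}

Let $\mathcal{S}$ denote the strip $\{t\in\mathbb{C}:\ |\im t|<\pi/2\}$.  We need
the following standard form of the Schwarz Lemma.

\begin{LMA}\label{schwarz}
If $g:\mathcal{S}\to\mathcal{S}$ is analytic and $g(0)$ is real, then
$|g'(0)|\leq1$ and $|g''(0)|\leq1$.
\end{LMA}
\begin{proof}
Subtracting a real constant, we may assume that $g(0)=0$.  The function
$\tanh(t/2)$ maps $\mathcal{S}$ conformally onto the unit disk.  Therefore
$$
\tanh\bigl(\tfrac12\, g(2\tanh^{-1}w)\bigr)=g'(0)\,w+g''(0)\,w^2+\cdots
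$$
is bounded by one on the unit disk, and Cauchy's estimates finish the proof.
\end{proof}

The idea of passing from a zero-free region to a bound on total influence by means
of the Schwarz Lemma is found in Alimohammadi, Anari, Shiragur and Vuong
\cite{AASV}, and in Chen, Liu and Vigoda \cite{CLV}.  Part (a) below is a bound of
that kind.  Part (b) is its analogue for second derivatives.

\begin{PROP}\label{infl}
Let $v$ be a vertex of $G$.\\
\textup{(a)}\ $\sum_{u\in V}|p_u(G)-p_u(G-v)|\leq1$.\\
\textup{(b)}\ $\sum_{u\in V}|r_u(G)-r_u(G-v)|\leq1$.\\
\textup{(c)}\ $0\leq f_v\leq1$ and $|\sigma^2(G)-\sigma^2(G-v)|\leq1/4$.
\end{PROP}
\begin{proof}
Put $y_u=\exp(t_u)$, and let $\psi$ be the principal logarithm of
$Z(G;\y)/Z(G-v;\y)$, as a function of $(t_u:\ u\in V)$.  By Proposition
\ref{HLprop}, $\psi$ maps $\mathcal{S}^V$ analytically into $\mathcal{S}$, and
$\psi(0)$ is real.  For $a\in[-1,1]^V$ let $D_a$ be the derivative in direction
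$a$.  Lemma \ref{schwarz}, applied to $t\mapsto\psi(ta)$, gives
$|D_a\psi(0)|\leq1$ and $|D_a^2\psi(0)|\leq1$.  Let $\one$ be the all-ones vector.
Since $D_aD_{\one}=D^2_{(a+\one)/2}-D^2_{(a-\one)/2}$, we also have
$|D_aD_{\one}\psi(0)|\leq2$.

The first and second partial derivatives of $\log Z(G;\y)$ at the origin are the
means and covariances of the $I_u$, and $\Cov(I_u,\sum_w I_w)=2r_u$.  The same is
true for $G-v$.  Hence
\begin{align*}
D_a\psi(0)&=\sum_u a_u\bigl(p_u(G)-p_u(G-v)\bigr),\\
D_aD_{\one}\psi(0)&=2\sum_u a_u\bigl(r_u(G)-r_u(G-v)\bigr).
\end{align*}
Suitable choices of signs $a_u=\pm1$ prove (a) and (b).  Part (c) follows from
$D_{\one}\psi(0)=1-2f_v$ and $D_{\one}^2\psi(0)=4\sigma^2(G)-4\sigma^2(G-v)$.
\end{proof}

In particular $0\leq r_v\leq p_v$.  We combine these bounds with two recurrences:
\begin{equation}\label{two}
\frac1{p_v}=1+\sum_{u\sim v}p_u(G-v),
\qquad
\frac{1-f_v}{p_v}=1+\sum_{u\sim v}r_u(G-v).
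\end{equation}
The first is \eqref{rec} at $\y=\one$.  For the second, condition on the partner
of $v$ in $M$, if any, to get
$$
f_v=\sum_{u\sim v}x_{uv}\bigl(1+\mu(G-v-u)-\mu(G-v)\bigr).
$$
After division by $p_v$ this reads
\begin{equation}\label{third}
\frac{f_v}{p_v}=\sum_{u\sim v}\bigl(p_u(G-v)-r_u(G-v)\bigr),
\end{equation}
and subtracting \eqref{third} from the first recurrence gives the second.

\begin{LMA}\label{local}
Let $v$ be a vertex of $G$.\\
\textup{(a)}\ $\sum_{u\sim v}p_u\leq 1/p_v\leq2+\sum_{u\sim v}p_u$.\\
\textup{(b)}\ $1-f_v\leq p_v\bigl(2+\sum_{u\sim v}r_u\bigr)\leq2(1+\sigma^2)p_v$.\\
\textup{(c)}\ If $U$ is a set of neighbours of $v$, then
$$p_v\sum_{u\in U}p_u\leq f_v+2p_v+p_v\sum_{u\in U}r_u.$$
\textup{(d)}\ If $u\neq v$, then $|1/p_v(G-u)-1/p_v|\leq1$ and
$f_v(G-u)\leq f_v+2p_v$.\\
\textup{(e)}\ If $u\neq v$, then $|p_v/p_v(G-u)-1|\leq\min\{p_u,p_v\}$.
\end{LMA}
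\begin{proof}
Parts (a) and (b) follow from \eqref{two}, Proposition \ref{infl}, and
\eqref{sumrule}.  For (c), drop from \eqref{third} the terms with $u\notin U$,
which are nonnegative, and apply Proposition \ref{infl}(a,b) to the others.

For (d), write \eqref{two} for both $G$ and $G-u$, and apply Proposition
\ref{infl}(a,b) to the vertex $u$ of the graph $G-v$.  This shows that each of
$1/p_v$ and $(1-f_v)/p_v$ changes by at most one when $u$ is deleted.  The first
assertion follows.  Also $1-f_v-p_v\geq0$ by \eqref{two}, and so
$$
1-f_v(G-u)\geq\frac{p_v}{1+p_v}\Bigl(\frac{1-f_v}{p_v}-1\Bigr)
=\frac{1-f_v-p_v}{1+p_v}\geq1-f_v-2p_v.
$$

Multiplying the first inequality of (d) by $p_v$ gives
$|p_v/p_v(G-u)-1|\leq p_v$.  The ratio $p_v/p_v(G-u)$ is symmetric in $u$ and $v$,
since it equals $p_up_v/\Pr(I_u=I_v=1)$.  This proves (e).
\end{proof}

The last tool is an elementary conditioning argument, for which no novelty is
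claimed.

\begin{LMA}\label{coins}
If $F$ is a matching of $G$, then $\sum_{e\in F}x_e\leq2\sigma^2$.
\end{LMA}
\begin{proof}
Condition on $M\smallsetminus F$, and let $N$ be the number of edges of $F$ that
share no vertex with it.  Each of these edges belongs to $M$ independently with
probability $1/2$, and no other edge of $F$ does.  Thus
$\sum_{e\in F}x_e=\mathbb{E}N/2$, while
$\sigma^2\geq\mathbb{E}\Var(\xi\mid M\smallsetminus F)=\mathbb{E}N/4$.
\end{proof}

\section{The main result.}

In this section $s=\sigma^2(G)$, and all implied constants are absolute.  For a
threshold $\tau>0$, put
\begin{equation}\label{YR}
Y=\{v\in V:\ p_v\leq\tau\}\qquad\text{and}\qquad R=\sum_{y\in Y}p_y.
\end{equation}
We first reduce the problem to bounding $\nu(G-Y)$.

\begin{LMA}\label{reduce}
If $\tau\leq1/(4+4s)$, then $R\leq4s$ and
$$\nu-\mu\leq\nu(G-Y)+R+\tfrac23R^2.$$
\end{LMA}
\begin{proof}
Lemma \ref{local}(b) gives $f_y\geq1/2$ for $y\in Y$, so that
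$R\leq2\sum_y r_y\leq4s$ by \eqref{sumrule}.  The number of edges of $M$ that meet
$Y$ is
\begin{equation}\label{meet}
|Y|-\sum_{y\in Y}I_y-\sum_{e\subseteq Y}J_e.
\end{equation}
Since $\tau\leq1/4$, Lemma \ref{local}(e) gives $x_e\leq\frac43p_up_v$ for every
edge $e=uv\subseteq Y$.  Taking expectations in \eqref{meet} therefore shows that
$\mu\geq|Y|-R-\frac23R^2$.  On the other hand $\nu\leq|Y|+\nu(G-Y)$.
\end{proof}

Lemmas \ref{coins} and \ref{reduce} are enough for the exponent six.  To get the
right constant we must show that the uncovered vertices of $Y$ and the edges of a
matching in $G-Y$ make separate contributions to the variance.

\begin{PROP}\label{sharp}
Let $s$ be sufficiently large, and take $\tau=s^{-3/2}$ in \eqref{YR}.  Then
$$\nu(G-Y)\leq R^2(s-R)+O(s^{17/6}).$$
\end{PROP}
\begin{proof}
By Lemma \ref{reduce} we have $R\leq4s$.  For $v\notin Y$ define
$$
\beta_v=f_v+p_v\sum_{u\sim v,\ u\notin Y}r_u.
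$$
Interchange the order of summation, and use Lemma \ref{local}(a) in the form
$r_u\sum_{v\sim u}p_v\leq f_u$.  With \eqref{sumrule} this gives
\begin{equation}\label{betasum}
\sum_{v\notin Y}\beta_v\leq2\sum_{v\notin Y}f_v\leq\frac2\tau\sum_v r_v=4s^{5/2}.
\end{equation}
Parts (b) and (c) of Lemma \ref{local} show that, for $v\notin Y$,
\begin{equation}\label{beta}
(R+2)\,p_v\geq1-\beta_v
\qquad\text{and}\qquad
p_v\sum_{u\sim v,\ u\notin Y}p_u\leq\beta_v+2p_v.
\end{equation}

Put $\eps=s^{-1/6}$ and start with a maximum matching of $G-Y$.  Discard each edge
$e$ that has an end $v$ with $\beta_v>\eps$, or that has $x_e>s^{-11/6}$.  By
\eqref{betasum} and Lemma \ref{coins}, at most $4s^{8/3}+2s^{17/6}$ edges are
discarded.  Let $F$ be the matching that remains, let $W$ be the set of its ends,
and let $X=\sum_{e\in F}x_e$.  Then $X\leq2s$ by Lemma \ref{coins}.

For $e=uv\in F$, both $p_u$ and $p_v(G-u)$ are at least $(1-\eps)/(R+3)$, by
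\eqref{beta} and Lemma \ref{local}(d).  Their product is $x_e$, so
$|F|\leq(R+3)^2X/(1-\eps)^2$.  Hence
\begin{equation}\label{RX}
\nu(G-Y)\leq R^2X+O(s^{17/6}).
\end{equation}
Since $x_e\leq s^{-11/6}$, the same product also shows that
\begin{equation}\label{pW}
p_u=O(s^{-5/6})\qquad\text{for all } u\in W.
\end{equation}

In view of \eqref{RX}, it suffices to prove that $R+X\leq s+O(s^{5/6})$.  We do
this by comparing $\xi$ with
$$
T=\sum_{e\in F}J_e-\sum_{y\in Y}I_y.
$$
For $y\in Y$, Lemma \ref{local}(b) gives $f_y=1-O(s^{-1/2})$.  For $uv\in F$,
Lemma \ref{local}(d) and \eqref{pW} give $f_u+f_v(G-u)\leq2\eps+2p_v=O(\eps)$.
By \eqref{edge}, then,
\begin{equation}\label{cov}
\Cov(\xi,T)\geq R+X-O(s^{5/6}).
\end{equation}

Next we bound $\Var T$.  The variances of the individual terms sum to at most
$R+X$.  By Lemma \ref{local}(d), deleting one or two other vertices multiplies
$p_y$ by $1+O(\tau)$ when $y\in Y$.  Consequently
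$$
\Cov(I_y,I_{y'})=O(\tau p_yp_{y'})\qquad\text{and}\qquad
\Cov(I_y,J_e)=O(\tau p_yx_e)
$$
for distinct $y,y'\in Y$ and for $e\in F$.  These covariances contribute
$O(\tau s^2)=O(s^{1/2})$ in total.

Pairs of edges of $F$ need a finer estimate.  By \eqref{pW} and Lemma
\ref{local}(d), a vertex of $W$ is still uncovered with probability $O(s^{-5/6})$
after at most three other vertices have been deleted.  Repeated use of Lemma
\ref{local}(e) therefore shows that
\begin{equation}\label{stable}
p_w(G-S)=O(p_w)\qquad\text{whenever } S\subseteq W,\ |S|\leq4,\ w\in V.
\end{equation}
Let $a,b\in W$ be distinct, and let $H$ be obtained from $G$ by deleting at most
two vertices of $W\smallsetminus\{a,b\}$.  By \eqref{two},
$$
\Bigl|\frac1{p_b(H-a)}-\frac1{p_b(H)}\Bigr|
\leq\sum_{w\sim b}\bigl|p_w(H-b)-p_w(H-b-a)\bigr|.
$$
The term $w=a$, if present, is $O(p_a)$ by \eqref{stable}.  Every other term is
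$O(p_w\min\{p_w,p_a\})$, by \eqref{stable} and Lemma \ref{local}(e) applied in
$H-b$.  Bound this minimum by $\tau$ when $w\in Y$ and by $p_a$ when $w\notin Y$.
Multiplying by $p_b(H)=O(p_b)$, and using \eqref{beta} and \eqref{pW}, we obtain
\begin{equation}\label{ratio}
\begin{split}
\frac{p_b(H)}{p_b(H-a)}
&=1+O\bigl(p_b\tau R+p_a\beta_b+p_ap_b\bigr)\\
&=1+O\bigl(s^{-4/3}+s^{-5/6}\beta_b\bigr).
\end{split}
\end{equation}
If $e=uv$ and $e'=u'v'$ are distinct edges of $F$, then
$$
\frac{\Pr(J_e=J_{e'}=1)}{x_ex_{e'}}
=\frac{p_{u'}(G-u-v)}{p_{u'}(G)}\cdot\frac{p_{v'}(G-u'-u-v)}{p_{v'}(G-u')},
$$
which is the reciprocal of a product of four ratios of the form \eqref{ratio}.
Thus
$$
\Cov(J_e,J_{e'})
=O\Bigl(x_ex_{e'}\bigl(s^{-4/3}+s^{-5/6}(\beta_{u'}+\beta_{v'})\bigr)\Bigr).
$$
By \eqref{betasum} and the bound $x_{e'}\leq s^{-11/6}$, the sum over all such
pairs is
$$
O\bigl(X^2s^{-4/3}+X\,s^{-5/6}\,s^{-11/6}\,s^{5/2}\bigr)=O(s^{5/6}).
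$$

We have shown that $\Var T\leq R+X+O(s^{5/6})$.  Together with \eqref{cov}, this
gives
$$
0\leq\Var(\xi-T)=s-2\Cov(\xi,T)+\Var T\leq s-(R+X)+O(s^{5/6}),
$$
as required.
\end{proof}

\begin{THM}\label{main}
Let $G$ be a finite simple graph.\\
\textup{(a)}\ We have $\nu-\mu\leq44\,\sigma^2(1+\sigma^2)^2$.\\
\textup{(b)}\ If $\sigma\geq1$, then
$\nu-\mu\leq\frac{4}{27}\,\sigma^6+O(\sigma^{17/3})$.\\
\textup{(c)}\ If $\sigma\geq1$ and $G$ has a perfect matching, then
$|V|\leq\frac{27}{64}\,\sigma^8+O(\sigma^{23/3})$.
\end{THM}
\begin{proof}
For (a), take $\tau=1/(4+4s)$ in \eqref{YR}.  By \eqref{edge} and Lemma
\ref{local}(d), every edge $e$ of $G-Y$ has $x_e\geq1/((4+4s)(5+4s))$.  Lemma
\ref{coins} then gives $\nu(G-Y)\leq2s(4+4s)(5+4s)$.  By Lemma \ref{reduce},
$$
\nu-\mu\leq44s+\tfrac{248}{3}s^2+32s^3\leq44s(1+s)^2.
$$

For (b), part (a) allows us to assume that $s$ is large.  Take $\tau=s^{-3/2}$.
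Lemma \ref{reduce} and Proposition \ref{sharp} give
\begin{equation}\label{cubic}
\nu-\mu\leq R^2(s-R)+O(s^{17/6}).
\end{equation}
For $R\geq0$ the largest value of $R^2(s-R)$ is $4s^3/27$, at $R=2s/3$.

For (c), a perfect matching gives $\sum_vp_v=|V|-2\mu=2(\nu-\mu)$.  By Lemma
\ref{local}(a), every vertex $y$ then satisfies $1\leq2(1+\nu-\mu)p_y$.  Summing
over $Y$, we find that for any threshold $\tau$,
$$
|V|=2\nu\leq2|Y|+2\nu(G-Y)\leq4R(1+\nu-\mu)+2\nu(G-Y).
$$
With the threshold used in (a) this shows that $|V|=O(s^4)$, so we may again
assume that $s$ is large.  With $\tau=s^{-3/2}$, Proposition \ref{sharp} and
\eqref{cubic} give
$$|V|\leq4R^3(s-R)+O(s^{23/6}).$$
For $R\geq0$ the largest value of $4R^3(s-R)$ is $27s^4/64$, at $R=3s/4$.
\end{proof}

Part (a) and \eqref{bernoulli} contain Kahn's criterion, and they supply it with a
rate.  For a graph with at least one edge, let
$$
d(G)=\sup_{t\in\mathbb{R}}\bigl|\Pr(\xi\leq\mu+t\sigma)-\Phi(t)\bigr|,
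$$
where $\Phi$ is the standard normal distribution function.

\begin{CORO}\label{rate}
Let $G$ be a finite simple graph with at least one edge.\\
\textup{(a)}\ We have $d(G)\leq3(\nu-\mu)^{-1/6}$.\\
\textup{(b)}\ If $G$ has a perfect matching, then $d(G)=O(|V|^{-1/8})$.
\end{CORO}
\begin{proof}
For a sum of independent variables, the Berry-Esseen Theorem bounds this distance
by $0.56\,\sigma^{-3}$ times the sum of the third absolute central moments
\cite{Sh}.  For a Bernoulli variable that moment is at most the variance, so
$d(G)\leq\min\{1,1/\sigma\}$.  Theorem \ref{main}(a) gives
$\nu-\mu\leq176\max\{1,\sigma^6\}$, and $176^{1/6}<3$.  The first estimate in the
proof of Theorem \ref{main}(c), with the threshold $1/(4+4s)$, gives
$|V|=O(\max\{1,\sigma^8\})$ when there is a perfect matching.
\end{proof}

\section{Examples and applications.}

One family of graphs shows that Theorem \ref{main}(b,c) and the exponents in
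Corollary \ref{rate} are best possible.  The exponent six was proposed by Kahn
\cite{Ka}, and we claim only the leading constants in these examples.

\begin{EG}\label{family}
Take the complete bipartite graph with parts $A$ and $B$, of sizes $a$ and $a+2t$,
and add a set $F$ of $t$ disjoint edges inside $B$.  This graph has a perfect
matching, so $\nu=a+t$.  Put $\rho=a/(2t)$, and let $\rho\to\infty$ with $t$ of
order $\rho^3$.  We claim that
\begin{equation}\label{ex}
\sigma^2\leq\rho+t/\rho^2+O(1)\qquad\text{and}\qquad\nu-\mu\geq t-O(\rho).
\end{equation}

Let $\alpha=\sum_{y\in A}p_y$ and $X=\sum_{e\in F}x_e$.  Since
$$\xi=a-\sum_{y\in A}I_y+\sum_{e\in F}J_e,$$
we have $\nu-\mu=t+\alpha-X$.  Taking the covariance of this identity with $\xi$,
and using \eqref{edge} and Proposition \ref{infl}(c), gives $\sigma^2\leq\alpha+X$.

By symmetry $p_y=\alpha/a$ for each $y\in A$, and counting uncovered vertices
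gives $\sum_{v\in B}p_v=2t+\alpha-2X$.  Lemma \ref{local}(a) at a vertex of $A$
therefore implies that
$$
2t-2X\leq\frac{2t\rho}{\alpha}\leq2t+\alpha+2.
$$
The second inequality forces $\alpha\geq\rho-1$ as soon as $2t\geq\rho^2$.  Every
vertex of $B$ is adjacent to all of $A$, so Lemma \ref{local}(a,d) gives
$x_e\leq1/((\rho-1)(\rho-2))$ for $e\in F$.  Thus $X\leq t/\rho^2+O(1)$.  The
first inequality now gives $\alpha\leq\rho/(1-X/t)=\rho+O(1)$, which proves
\eqref{ex}.  Note that $\sigma\to\infty$, by Theorem \ref{main}(a).
\end{EG}

\begin{EG}
In Example \ref{family}, let $\rho$ be an even integer and let $t=\rho^3/2$.  Then
$\sigma^2\leq3\rho/2+O(1)$, and
$$\nu-\mu\geq\rho^3/2-O(\rho)\geq\bigl(\tfrac4{27}-o(1)\bigr)\sigma^6.$$
So the constant in Theorem \ref{main}(b) is best possible.

For any graph with an edge, Chebyshev's inequality shows that $\xi$ takes some
value with probability at least $3/(16\sigma+4)$.  Since $\Phi$ is continuous,
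\begin{equation}\label{lower}
d(G)\geq3/(32\sigma+8).
\end{equation}
Thus the exponent in Corollary \ref{rate}(a) is best possible as well.
\end{EG}

\begin{EG}
Kahn's theorem implies asymptotic normality for every sequence of graphs with
perfect matchings and growing order \cite{Ka}.  We can now say how slowly the
variance may grow.  Given a large even integer $n$, take
$t=\lfloor\frac13(3n/4)^{3/4}\rfloor$ and $a=n/2-t$ in Example \ref{family}.  The
graph has $n$ vertices, $\rho=(1+o(1))(3n/4)^{1/4}$, and
$\sigma^2\leq(4/3+o(1))\rho$.  Comparison with Theorem \ref{main}(c) shows that
$$
\min_G\ \sigma^2(G)=(1+o(1))\Bigl(\frac{64\,n}{27}\Bigr)^{1/4},
$$
the minimum being over simple graphs on $n$ vertices with a perfect matching.  By
\eqref{lower}, the exponent in Corollary \ref{rate}(b) is also best possible.
Regular graphs of large degree $k$ are far from extremal:  Kahn and Kim \cite{KK}
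proved that they have $\sigma^2=(1+o(1))\,n/(4\sqrt{k})$, which is at least of
order $n^{1/2}$.
\end{EG}

\begin{EG}\label{multi}
Theorem \ref{main} does not extend to multigraphs.  Replace the middle edge of a
three-edge path by $k$ parallel edges.  Then $P(G;z)=1+(k+2)z+z^2$, so
$\nu-\mu=1$ and $\sigma^2=2/(k+4)$.  The disjoint union of $k$ copies has
$\nu-\mu=k$ and $\sigma^2<2$, although all the zeros of its matching polynomial
are real.
\end{EG}

\section{Poisson limits.}

We turn to sequences of graphs for which $\sigma$, or equivalently $\nu-\mu$,
stays bounded.  Let $\theta(G)$ be the smallest of the numbers $\theta_i$ in
\eqref{factor}, with $\theta(G)=\infty$ if there are no edges.  Call a vertex $v$
\emph{essential} if $\nu(G-v)=\nu(G)-1$.

Let $\theta_1'\geq\cdots\geq\theta'_\nu$ be the numbers in \eqref{factor} for
$G-v$, with $\theta'_\nu=0$ appended when $v$ is essential.  The interlacing
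theorem of Heilmann and Lieb (\cite{HL}; see also Chapter 6 of \cite{Go2}) states
that
\begin{equation}\label{interlace}
\theta_1\geq\theta_1'\geq\theta_2\geq\cdots\geq\theta_\nu\geq\theta'_\nu\geq0.
\end{equation}
Consequently there is a partial fraction expansion
$$
m_v(G;\zeta):=\frac{P(G-v;-1/\zeta)}{\zeta\,P(G;-1/\zeta)}
=\frac1\zeta\prod_{i=1}^\nu\frac{\zeta-\theta_i'}{\zeta-\theta_i}
=\sum_\theta\frac{a_v(\theta)}{\zeta-\theta},
$$
in which $\theta$ runs over $0$ and the distinct $\theta_i$, and the coefficients
$a_v(\theta)$ are nonnegative and sum to one.  Here $a_v(0)=0$ exactly when $v$ is
essential.  Setting $\zeta=-1$ gives $p_v=\sum_\theta a_v(\theta)/(1+\theta)$.

Interlacing alone would allow $\theta(G-v)$ to be arbitrarily small.  For simple
graphs it is never much smaller than $\theta(G)$.

\begin{LMA}\label{gap}
If $\theta(G)\geq K>0$, then $\theta(G-v)\geq K-\sqrt{2K}$ for every $v\in V$.
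\end{LMA}
\begin{proof}
Put $H=G-v$ and $\gamma=\theta(H)$, and assume that $\gamma<K$.  Then $\gamma$ is
a zero of $m(\zeta)=m_v(G;\zeta)$.  Since $m'(\gamma)<0$, it occurs only once
among the $\theta_i'$.  The identity
$$\sum_{u\in V(H)}P(H-u;z)=|V(H)|\,P(H;z)-2zP'(H;z)$$
shows that the residues at $\gamma$ of the functions $m_u(H;\zeta)$, for
$u\in V(H)$, sum to two.  Each of these residues is nonnegative.

The recurrence $P(G;z)=P(H;z)+z\sum_{u\sim v}P(H-u;z)$ can be written as
$$
\frac1{m(\zeta)}=\zeta-\zeta\sum_{u\sim v}m_u(H;\zeta).
$$
Taking residues at $\gamma$ gives $1/|m'(\gamma)|\leq2\gamma$.  Therefore
$$
\frac12\leq\sum_\theta\frac{\gamma\,a_v(\theta)}{(\theta-\gamma)^2}
=\sum_\theta\frac{\theta\,a_v(\theta)}{(\theta-\gamma)^2}
\leq\frac{K}{(K-\gamma)^2}.
$$
The equality uses $m(\gamma)=0$.  The last inequality holds because the term
$\theta=0$ vanishes and $\theta/(\theta-\gamma)^2$ decreases for $\theta>\gamma$.
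Thus $K-\gamma\leq\sqrt{2K}$.
\end{proof}

\begin{THM}\label{poisson}
Let $(G_n)$ be a sequence of finite simple graphs, each with at least one edge,
such that $\nu(G_n)-\mu(G_n)\to c<\infty$.  The following are equivalent.\\
\textup{(a)}\ The variable $\nu-\xi$ converges in distribution to a Poisson
variable, possibly of mean zero.\\
\textup{(b)}\ $\sigma^2(G_n)\to c$.\\
\textup{(c)}\ For all large $n$ there is a vertex cover $Y_n$ of $G_n$ with
$|Y_n|=\nu(G_n)$, and these can be chosen so that
$$
\min_{y\in Y_n}\#\{v\notin Y_n:\ v\sim y\}\to\infty.
$$
\end{THM}
\begin{proof}
We suppress the index $n$.  By \eqref{bernoulli}, $\sigma$ is bounded, and (b)
says that $\sum_iq_i^2\to0$.  Since $\sum_iq_i$ is bounded, this is equivalent to
$\theta(G)\to\infty$.  In that case the generating function
$\prod_i(1+q_i(z-1))$ of $\nu-\xi$ tends to $\exp(c(z-1))$, so (b) implies (a).
Conversely, $\mathbb{E}\,2^{\nu-\xi}\leq\exp(\nu-\mu)$ is bounded.  Under (a) the
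mean and variance therefore converge to those of the limit, which are equal.
Thus (a) implies (b).

Assume (c).  Every edge meets $Y$ and $|Y|=\nu$, so \eqref{meet} gives
\begin{equation}\label{defect}
\nu-\xi=\sum_{y\in Y}I_y+\sum_{e\subseteq Y}J_e.
\end{equation}
In particular $R=\sum_{y\in Y}p_y$ is bounded.  All neighbours of a vertex
$v\notin Y$ lie in $Y$, so $p_v\geq1/(2+R)$ by Lemma \ref{local}(a).  The other
half of that lemma and the degree condition now show that
$\max_{y\in Y}p_y\to0$.  By Lemma \ref{local}(b,d) and Proposition \ref{infl}(c),
both $f_y$ and $f_{y'}(G-y)$ tend to one, uniformly over distinct $y,y'\in Y$.
Taking the covariance of \eqref{defect} with $-\xi$, and using \eqref{edge}, we get
$$
\sigma^2=(1-o(1))\Bigl(\sum_{y\in Y}p_y+\sum_{e\subseteq Y}x_e\Bigr)
=(1-o(1))(\nu-\mu).
$$
This is (b).

Finally, assume (b), so that $\theta(G)\to\infty$.  Let $H$ be either $G$ or a
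graph $G-u$, and let $v$ be a vertex of $H$.  By Lemma \ref{gap}, both $\theta(H)$
and $\theta(H-v)$ tend to infinity, uniformly in these choices.  By Proposition
\ref{infl}(c), $\sigma^2(H)$ is uniformly bounded.  If $v$ is essential in $H$,
then the partial fraction expansion gives
$$p_v(H)\leq1/(1+\theta(H))=o(1).$$
If $v$ is not essential in $H$, then \eqref{interlace}, applied to $H$, gives
$$
f_v(H)=\sum_i\Bigl(\frac1{1+\theta_i'}-\frac1{1+\theta_i}\Bigr)
\leq\frac1{1+\theta(H-v)}=o(1),
$$
and so $p_v(H)$ is bounded away from zero by Lemma \ref{local}(b).

By Lemma \ref{local}(d), deleting another vertex changes $1/p_v$ by at most one.
Hence, for large $n$ and all $u\neq v$, the vertex $v$ is essential in $G-u$ if
and only if it is essential in $G$.  Letting $Y$ be the set of essential vertices
of $G$, we conclude that
$$
\nu(G-u-v)=\nu-|\{u,v\}\cap Y|\qquad\text{for all } u\neq v.
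$$
If $uv$ is an edge then the left side is at most $\nu-1$, so $Y$ is a vertex
cover.  If $uv$ belongs to a maximum matching then the left side equals $\nu-1$,
so exactly one end of $uv$ is in $Y$.  A maximum matching covers every essential
vertex, and therefore $|Y|=\nu$.  Now \eqref{defect} holds, and
$R=\sum_{y\in Y}p_y$ is bounded.  For $y\in Y$, Lemma \ref{local}(a) gives
$$
\#\{v\notin Y:\ v\sim y\}\geq1/p_y-2-R\geq\theta(G)-1-R,
$$
which tends to infinity.  This is (c).
\end{proof}

\begin{EG}
For $K_{n,2n}$ the smaller part is a vertex cover of size $\nu=n$, and
$\alpha=\nu-\mu$ is the expected number of its uncovered vertices.  Lemma
\ref{local}(a) gives $n+\alpha\leq n/\alpha\leq n+\alpha+2$, so $\alpha\to1$.  By
Theorem \ref{poisson}, $\nu-\xi$ tends to a Poisson variable of mean one.

Now add a single edge inside the larger part.  The same lemma shows that $\nu-\mu$
is still bounded.  Every vertex cover of size $\nu=n+1$ consists of the smaller
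part and one end of the new edge, once $n\geq2$.  That end has only one neighbour
outside the cover, so no subsequence has a Poisson limit.
\end{EG}

Theorem \ref{main}(b) leaves the second-order term undetermined.  Example
\ref{family} gives graphs with $\nu-\mu\geq\frac4{27}\sigma^6-O(\sigma^4)$, and we
do not know whether the error $O(\sigma^{17/3})$ in the upper bound can be reduced
to $O(\sigma^4)$.

\end{document}
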